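# Self-similar explosions of interfacial waves and soliton collisions beyond integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long waves on the interface of two horizontally vibrated fluid layers obey the 'plus' (good) Boussinesq equation, whose solitons can explode. We develop a theory of these explosions that survives the loss of integrability. For every polynomial nonlinearity with positive leading coefficient, and for any friction and viscosity, we construct self-similar explosions that are stable up to finitely many modes. For the quadratic nonlinearity with zero or weak viscosity, the explosion attracts an open set of initial states. Consequently, every explosive head-on collision of two stable solitons forms the same universal peak, and this outcome persists under small perturbations of the data and under weak dissipation.

## Introduction

Wolf [1] observed that horizontal shaking raises a steady relief on the interface between two immiscible liquids. Lyubimov and Cherepanov [2] traced the relief to an instability of the flat interface, which is long-wavelength in thin layers. Slightly below its threshold, the averaged displacement $\eta(x,t)$ obeys the 'plus', or 'good', Boussinesq equation (BE) [3,4]:
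$$\eta_{tt}-\eta_{xx}+\left(\tfrac32\eta^2+\eta_{xx}\right)_{xx}=0. \tag{1}$$
Its solitons $(1-c^2)\cosh^{-2}[\sqrt{1-c^2}\,(x-ct)/2]$ are stable for $1/2<|c|<1$ and unstable for $|c|<1/2$.

Goldobin, Kovalevskaya and Lyubimov [4] found in simulations that a slow soliton, or a head-on collision of two stable ones, can end in an 'explosion': an infinite peak forms in finite time. They matched the peak to a self-similar solution. Attraction to this solution was observed there, but not proved.

Rigorous results on explosions are of two kinds. Exact solutions [5–7] display the singularity, but only for special data of the integrable equation. Concavity arguments [8] allow general nonlinearities, and they enter the recent classification of the dynamics near the standing soliton for high powers [9]. They give neither the shape of the peak nor its rate of growth. We know of no construction of a self-similar explosion, or proof of its stability, for a non-integrable BE. Yet real layers are dissipative and hence not integrable.

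In this letter we first construct self-similar explosions for every integer degree of nonlinearity and every viscosity. The construction is non-perturbative and rests on a hidden positivity. We show that these explosions are reached from smooth localized data, whatever the lower-order terms. For the quadratic nonlinearity we then find all growing and slowly decaying modes of the inviscid explosion. They are just the shifts of its time and position, so the explosion is an attractor, and it remains one under friction and weak viscosity. Finally, we apply this to the whole explosive part of the collision map of [4].

## Governing equations

We consider
$$\eta_{tt}+\gamma\eta_t-2\nu\eta_{xxt}+\Big(\eta_{xx}+\sum_{k=1}^p b_k\eta^k\Big)_{xx}=0,\qquad x\in\mathbb R, \tag{2}$$
with integer $p\ge2$, $b_p>0$ and $\nu\ge0$. The remaining coefficients $\beta=(\gamma,b_1,\dots,b_{p-1})$ are arbitrary real numbers. The terms with $\gamma$ and $\nu$ model friction and viscosity; the latter is that of the damped BE [10]. Equation (1) is the case $p=2$, $b_2=3/2$, $b_1=-1$, $\gamma=\nu=0$.

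Write $u(x)=\int\hat u(\xi)e^{i\xi x}d\xi$ and $|u|_A=\int|\hat u|\,d\xi$. This Wiener norm dominates $\sup|u|$, is submultiplicative, and is invariant under shifts and dilations. Functions of finite norm vanish at infinity. Our phase space $X$ consists of the real pairs $\mathbf u=(\eta,\eta_t)$ with finite norm
$$\|\mathbf u\|=|\eta|_A+|(1-\partial_x^2)^{-1}\eta_t|_A .$$
It contains $H^1\times H^{-1}$ continuously, and hence all states of finite energy.

Let $G_\nu(t)$ be the propagator of $\eta_{tt}-2\nu\eta_{xxt}+\eta_{xxxx}=0$. Each harmonic obeys $y''+2\nu y'+y=0$ in the time $\xi^2t$, and $y^2+y'^2$ does not grow. Therefore
$$|\hat\eta(t)|\le|\hat\eta(0)|+\min(t,\xi^{-2})|\hat\eta_t(0)|,\qquad |\hat\eta_t(t)|\le\xi^2|\hat\eta(0)|+|\hat\eta_t(0)|.$$
Thus $\|G_\nu(t)\|\le3$ for $0\le t\le1$, and $G_\nu(t)$ is strongly continuous in $(t,\nu)$. The other terms of (2) form a continuous polynomial map of $X$. By Duhamel's formula, (2) has a local flow on $X$ that is smooth in the data and in $\beta$, locally uniformly in $\nu$, and continuous in $\nu$.

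Put $a=1/(p-1)$ and
$$S_\tau(u,v)=\big(\tau^au(\sqrt\tau\,\cdot),\ \tau^{a+1}v(\sqrt\tau\,\cdot)\big).$$
Then $\|S_\tau\|\le\tau^a$ for $\tau\le1$. Applying $S_\tau$ and measuring time in units of $\tau$ preserves (2), except that $\gamma\to\tau\gamma$ and $b_k\to\tau^{(p-k)a}b_k$. We call the new coefficients $\beta(\tau)$. For $\tau\le1$ they satisfy $|\beta(\tau)|\le\tau^a|\beta|$.

For $\beta=0$ the function $U=\tau^{-a}f(s)$, with $\tau=t_*-t$ and $s=x/\sqrt\tau$, solves (2) if
$$\left(a+1+\tfrac s2\partial_s\right)\left(af+\tfrac s2f'\right)-2\nu\left(af+\tfrac s2f'\right)''+(f''+b_pf^p)''=0. \tag{3}$$
A *profile* is a nonzero solution of (3) with $\mathbf f=(f,\,af+sf'/2)\in X$. A solution of (2) *explodes with profile $f$* at $(x_*,t_*)$ if
$$\|S_\tau\mathbf u(x_*+\cdot\,,t_*-\tau)-\mathbf f\|\to0\quad\text{as }\tau\to0 .$$
It does so *at rate $\delta$* if this norm is $O(\tau^\delta)$. In that case $\tau^a\eta(x_*+\sqrt\tau s,t)=f(s)+O(\tau^\delta)$ uniformly in $s\in\mathbb R$.

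## Explosions

**Theorem 1.** *For every integer $p\ge2$ and every $\nu\ge0$ there is a smooth even profile with $\hat f\ge0$ and $b_pf(0)^{p-1}\ge2a(1+\nu)$.*

*Reduction to a probability law.* We seek $U$ as a superposition of growing harmonics with positive weights:
$$U=\frac{f(0)}{\Gamma(a)}\int_0^\infty e^{-\mu\tau}\mu^{a-1}\,\mathbb E\cos(\sqrt\mu\,Zx)\,d\mu . \tag{4}$$
Here $Z>0$ is a random variable with unknown law $\rho$. Any such $U$ is self-similar. Multiply $p$ copies of (4) and substitute $\mu_i=\mu\theta_i$ with $\sum\theta_i=1$. Since $pa=a+1$,
$$U^p=\frac{f(0)^p}{\Gamma(a+1)}\int_0^\infty e^{-\mu\tau}\mu^{a}\,\mathbb E\cos(\sqrt\mu\,Wx)\,d\mu,\qquad W=\Big|\sum_{i=1}^p\varepsilon_i\sqrt{\theta_i}\,Z_i\Big| .$$
The $Z_i$ have law $\rho$, the $\varepsilon_i$ are fair signs, and $\theta$ has the Dirichlet density proportional to $\prod\theta_i^{a-1}$. All of these are independent. Note that $\mathbb EW^2=\mathbb EZ^2$ and $W^2\le\sum Z_i^2$.

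On the harmonic $e^{-\mu\tau}\cos(\sqrt\mu\,zx)$ we have $\partial_t=\mu$ and $\partial_x^2=-\mu z^2$. Hence (4) solves (2) with $\beta=0$ provided that
$$\kappa\rho=w\cdot\mathrm{law}(W),\qquad w(z)=\frac{z^2}{1+2\nu z^2+z^4},\qquad b_pf(0)^{p-1}=\frac a\kappa , \tag{5}$$
with some $\kappa>0$. The weight satisfies
$$c_\nu\min(z^2,z^{-2})\le w\le\min(z^2,z^{-2}),\qquad w\le c_\nu:=\frac1{2+2\nu}.$$

Suppose that (5) is solved. Then $\kappa\le c_\nu$, which gives the bound on $f(0)$. Since $z^2w\le1$,
$$\kappa\,\mathbb EZ^{2k+2}\le\mathbb EW^{2k}\le p^k\,\mathbb EZ^{2k},$$
so all moments are finite. The wavenumber $\sqrt\mu Z$ has a density because $Z>0$. Thus every derivative of $U$ has finite Wiener norm, and the termwise differentiation is justified. It remains to solve (5).

*Truncation.* Replace $W$ by $Y=\min(n,\max(W,1/n))$. The map $\rho\mapsto w\cdot\mathrm{law}(Y)/\mathbb Ew(Y)$ is weakly continuous on the compact convex set of probability measures on $[1/n,n]$. The Schauder–Tychonoff theorem gives $\rho_n$ with
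$$\kappa_n\rho_n=w\cdot\mathrm{law}(Y),\qquad\kappa_n=\mathbb Ew(Y). \tag{6}$$
Suppose that $\inf\kappa_n>0$. Since $w$ vanishes at $0$ and $\infty$, the $\rho_n$ are then tight in $(0,\infty)$, and a weak limit solves (5).

Assume, on the contrary, that $\ell=\sqrt{\kappa_n}\to0$ along a subsequence. We show in three steps that this is impossible.

*(i) The mass gathers at the two scales $\ell$ and $1/\ell$.* Let $M>1$. By (6), each of the sets $z<\ell/M$ and $z>M/\ell$ has $\rho_n$-mass at most $M^{-2}$.

Let $I=[M\ell,1/(M\ell)]$. If all $Z_i\in I$ and all signs agree, then $M\ell\le Y\le\sqrt p/(M\ell)$, because $1\le\sum\sqrt{\theta_i}\le\sqrt p$. Therefore
$$\ell^2=\mathbb Ew(Y)\ge2^{1-p}\rho_n(I)^p\,c_\nu M^2\ell^2/p ,$$
and $\rho_n(I)\le CM^{-2/p}$.

*(ii) No mass stays at the scale $1/\ell$.* Suppose that, for some $M$, the mass of $[1/(M\ell),M/\ell]$ stays bounded below along a subsequence. Consider the event that all $Z_i$ lie in this interval and the signs are $(+,-,\dots,-)$.

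Write $\theta_1=\sin^2\phi$ and $\theta_i=\theta_i'\cos^2\phi$ for $i\ge2$. The angle $\phi$ is independent of $\theta'$ and has a positive continuous density on $(0,\pi/2)$. On our event
$$\ell W=|X_1\sin\phi-X_2\cos\phi| ,$$
where $X_1,X_2\in[1/M,\sqrt pM]$ are independent of $\phi$. This expression has a simple zero in $\phi$, located in a fixed compact part of $(0,\pi/2)$. Hence $\mathbb P(\zeta\le\ell W\le2\zeta)\ge c\zeta$ for all small $\zeta$, with $c>0$ independent of $n$.

Fix such a $\zeta\le1/(2M)$. For large $n$, the inequalities $\zeta\le\ell W\le2\zeta$ imply $1\le W\le1/(M\ell)\le n$, so that $Y=W$. Then
$$\ell^2=\mathbb Ew(Y)\ge c\zeta\cdot c_\nu\ell^2/(4\zeta^2),$$
which is false for small $\zeta$.

*(iii) The mass cannot stay at the scale $\ell$.* By (i) and (ii), $Z/\ell$ is tight in $(0,\infty)$. Along a subsequence, $Z/\ell\to\tilde Z>0$ in law and $1/(n\ell)\to z_0<\infty$. Then $Y/\ell\to\tilde Y=\max(\tilde W,z_0)$, where $\tilde W$ is built from $\tilde Z$.

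Since $w(\ell z)/\ell^2\to z^2$ locally uniformly, (6) gives $\mathrm{law}(\tilde Z)=z^2\,\mathrm{law}(\tilde Y)$. Consequently
$$\mathbb E\tilde Y^2=1,\qquad \mathbb E\tilde Y^4=\mathbb E\tilde Z^2=\mathbb E\tilde W^2\le\mathbb E\tilde Y^2=1 .$$
Thus $\tilde Y=1$ almost surely, and so $\tilde Z=1$. But then $\tilde W=\sum\sqrt{\theta_i}>1$ when the signs agree, contradicting $\tilde W\le\tilde Y$. ∎

For $p=2$, $b_2=3/2$ and $\nu=0$, the law $\rho\propto z^2e^{-\sqrt3z^2/2}dz$ gives the rational solution
$$U=4\partial_x^2\ln(x^2+2\sqrt3\,\tau),\qquad f_0(s)=\frac{8(2\sqrt3-s^2)}{(2\sqrt3+s^2)^2}. \tag{7}$$
This is the peak of [4]. The constant $3\sqrt2$ printed there should read $2\sqrt3$, in agreement with the height $2.309/\tau=4/(\sqrt3\,\tau)$ reported there.

## Stability of explosions

**Theorem 2.** *Let $f$ be a profile from Theorem 1, let $0<\delta<a$, and let $\beta$ be arbitrary. For every small $T>0$ there is a Lipschitz manifold of finite codimension in $X$ whose points, taken as data at $t=0$, explode with profile $f$ at $(0,T)$ at rate $\delta$. It contains Schwartz data of finite energy.*

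We need one lemma for the linear problem and one for the nonlinear problem.

**Lemma 1.** *Let $V(\cdot,t)$ be continuous in the Wiener norm on $[0,t_1]$, where $t_1\le1$. The propagator of*
$$v_{tt}-2\nu v_{xxt}+v_{xxxx}+(Vv)_{xx}=0$$
*equals $G_\nu(t)+K(t)$ with $K(t)$ compact. For $\nu\le1/2$, $K(t)$ is norm-continuous in $(\nu,V)$.*

*Proof.* Let $\mathcal B(t)(u,v)=(0,-(Vu)_{xx})$, so that $\|\mathcal B\|\le|V|_A$. Then
$$K(t)=D(t)+\int_0^tG_\nu(t-t')\mathcal B(t')K(t')\,dt',\qquad D(t)=\int_0^tG_\nu(t-t')\mathcal B(t')G_\nu(t')\,dt' .$$
Strong convergence becomes norm convergence after multiplication on the right by a compact operator. By iteration of the Volterra equation, it therefore suffices to show that $D(t)$ is compact and norm-continuous in $t$ and the parameters.

We have $\|D\|\le9\int|V|_A\,dt$. By density we may assume that $\hat V(\xi,t)$ is smooth and has compact support away from $\xi=0$.

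Identify $X$ with a subspace of $L^1\times L^1$ through $(\hat u,\hat v/(1+\xi^2))$. Then $D(t)$ has a matrix kernel $d(\xi,k)$, continuous in $(\xi,k,t,\nu)$. On its support, $|\xi-k|$ is bounded above and below.

For $\nu\le1/2$ and large $|k|$, the entries are combinations, with bounded coefficients, of
$$\int_0^te^{\Lambda_1\xi^2(t-t')+\Lambda_2k^2t'}\,\hat V(\xi-k,t')\,dt' .$$
Here $\Lambda_{1,2}$ are roots of $\Lambda^2+2\nu\Lambda+1=0$, so $|\Lambda_j|=1$ and $\mathrm{Re}\,\Lambda_j\le0$. Since $|\Lambda_1\xi^2-\Lambda_2k^2|\ge|\xi^2-k^2|\ge c|k|$, integration by parts gives $d=O(1/|k|)$, uniformly in $t$ and $\nu$. For fixed $\nu>1/2$, the entries of $G_\nu(t')$ are $O(e^{-ck^2t'})$, which gives $d=O(k^{-2})$.

The norm of such an operator on $L^1$ is at most $\sup_k\int|d|\,d\xi$. Hence $D(t)$ is a uniform limit of operators with continuous, compactly supported kernels. Both claims follow. ∎

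For $0<h\le1$, let $R_{\nu,\beta}$ be the flow of (2) over the time $1-h$, followed by $S_h$. The state $\mathbf f$ is a fixed point of $R_{\nu,0}$. Let $L(h)$ be the derivative there. By self-similarity, $\sigma\mapsto L(e^{-\sigma})$ is a strongly continuous semigroup.

By Lemma 1 with $V=pb_pU^{p-1}$, the operator $L(h)$ differs by a compact operator from $S_hG_\nu(1-h)$, whose norm is at most $3h^a$. The essential growth bound of the semigroup is therefore at most $-a$.

We use the standard consequence [11, IV.2.11 and V.3.1]. For $\delta<a$, the spectrum of the generator in $\mathrm{Re}\,\lambda\ge-\delta$ consists of finitely many eigenvalues of finite multiplicity. On the complementary invariant subspace the growth bound is less than $-\delta$.

Increasing $\delta$ slightly, we may assume that no eigenvalue has real part $-\delta$. The spectral projection $P$ onto these eigenvalues has finite rank, and for some $\epsilon>0$
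$$\|L(h)(1-P)\|\le Ch^{\delta+\epsilon},\qquad\|L(h)^{-1}P\|\le Ch^{-\delta+\epsilon}. \tag{8}$$

**Lemma 2.** *There are constants $c_0,C_0>0$, independent of $h\le1/2$, with the following property. Let the maps $N_n$ have Lipschitz constant at most $c_0h^\delta$ on the ball $\|\mathbf v\|\le r$, and let $\|N_n(0)\|\le\omega h^{(n+1)\delta}$. If $\mathbf y\in(1-P)X$ and $C_0(\|\mathbf y\|+\omega)\le r$, then*
$$\mathbf v_{n+1}=L(h)\mathbf v_n+N_n(\mathbf v_n),\qquad(1-P)\mathbf v_0=\mathbf y,$$
*has a solution with $\|\mathbf v_n\|\le rh^{n\delta}$. The map $H(\mathbf y)=P\mathbf v_0$ is $C_0$-Lipschitz, and $\|H(\mathbf y)\|\le C_0(\|\mathbf y\|+\omega)$.*

*Proof.* Write $L=L(h)$ and consider the Lyapunov–Perron equation
$$\mathbf v_n=L^n\mathbf y+\sum_{j<n}L^{n-1-j}(1-P)N_j(\mathbf v_j)-\sum_{j\ge n}L^{n-1-j}PN_j(\mathbf v_j)$$
in the norm $\sup_nh^{-n\delta}\|\mathbf v_n\|$. By (8), the two sums act on the sequence $N_j(\mathbf v_j)$ with norm at most $C'h^{-\delta}$, where $C'=2C/(1-2^{-\epsilon})$. For $c_0=1/(2C')$ and large $C_0$, the right-hand side is a contraction of the ball of radius $r$, with constant $1/2$. Its fixed point has the stated properties. ∎

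*Proof of Theorem 2.* Take $h=1/2$. The deviations $\mathbf v_n=S_{Th^n}\mathbf u(T-Th^n)-\mathbf f$ obey the recurrence of Lemma 2 with
$$N_n(\mathbf v)=R_{\nu,\beta(Th^n)}(\mathbf f+\mathbf v)-\mathbf f-L\mathbf v .$$
The map $R$ is smooth and $|\beta(Th^n)|\le T^ah^{na}|\beta|$. Hence the hypotheses hold for small $r$ and $T$, with $\omega=O(T^a)$.

The manifold consists of the states $S_T^{-1}(\mathbf f+\mathbf y+H(\mathbf y))$. Between the discrete times, the rate follows from Lipschitz dependence on the data and on $\beta$.

Pairs with Fourier transforms in $C_c^\infty(\mathbb R\setminus\{0\})$ are dense in $X$ and have finite energy. Choose such a pair $\mathbf w$ close to $\mathbf f$. Choose also a linear map $J$ from $PX$ into this class with $PJ=1$ and $\|(1-P)J\|\le1/(2C_0)$. The state $S_T^{-1}(\mathbf w+J\mathbf e)$ lies on the manifold if
$$\mathbf e=H\big((1-P)(\mathbf w-\mathbf f+J\mathbf e)\big)-P(\mathbf w-\mathbf f).$$
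This equation is solved by contraction on a small ball of $PX$. ∎

## Integrals of motion

From now on $p=2$ and $b_2=3/2$. The operators $L$ and $P$ refer to the inviscid explosion (7), with $\tau=1-t$. We determine $P$ from integrals of motion of the linearized equation
$$v_{tt}+v_{xxxx}+3(Uv)_{xx}=0. \tag{9}$$

**Lemma 3.** *For every $\delta\in(0,1)$, the space $PX$ is spanned by the values at $\tau=1$ of $\mathbf e_1=(U_t,U_{tt})$ and $\mathbf e_2=(U_x,U_{xt})$. The eigenvalues are $1$ and $1/2$.*

*Proof.* By scaling, $L(h)\mathbf e_1=h^{-1}\mathbf e_1$ and $L(h)\mathbf e_2=h^{-1/2}\mathbf e_2$. It remains to show that $\dim PX\le2$.

*The integrals.* Put $q=1/(x^2+2\sqrt3\,\tau)$ and $\alpha=9\pm3\sqrt3\,i$. For real $\xi$, the functions
$$g=e^{i\xi x\pm i\xi^2t}\,(\xi^2+i\xi m_1+m_0),\qquad m_1=6xq,\qquad m_0=-\alpha q,$$
solve the adjoint equation $\mathcal Ag:=g_{tt}+g_{xxxx}+3Ug_{xx}=0$. Indeed, the coefficients of $\xi^4,\dots,\xi^0$ give
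$$\begin{aligned}
&4m_{1x}=3U,\\
&\mp2m_{1t}=i(6m_{1xx}+4m_{0x}+3Um_1),\\
&\pm2im_{0t}=4m_{1xxx}+6m_{0xx}+3U(2m_{1x}+m_0),\\
&\mathcal Am_1+4m_{0xxx}+6Um_{0x}=0,\\
&\mathcal Am_0=0 .
\end{aligned}$$
The first line is (7). Both sides of the second equal $\pm12\sqrt3\,q_x$, and both sides of the third equal $(144-12\alpha)q^2$.

For the last two lines, note that $\Phi=-4\ln q$ satisfies $\Phi_{tt}+\Phi_{xxxx}+\frac32\Phi_{xx}^2=0$. Since $m_1\propto\Phi_x$ and $m_0\propto\Phi_t$, we get $\mathcal Am_1=\mathcal Am_0=0$. Finally, $4q_{xxx}+6Uq_x=0$ by direct differentiation.

Averaging $g$ over $\xi$ with a test function gives a Schwartz solution of the adjoint equation. For it, $\int(gv_t-g_tv)\,dx$ is conserved along every solution of (9) in $X$.

Moving the powers of $\xi$ onto $v$ and $v_t$, we conclude that $|\hat\Psi_\pm(\xi,t)|$ is independent of $t$. Here $\Psi_\pm=\Psi_0\pm i\Psi_1$ and
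$$\begin{aligned}
\Psi_0&=-Qv_t+3\sqrt3\,\big[(qv)_{xx}+4(xq^2v)_x+6q^2v\big],\\
\Psi_1&=-(Qv)_{xx}+18q^2v-3\sqrt3\,qv_t,\\
Qu&:=u_{xx}+6(xqu)_x+9qu .
\end{aligned}$$
The coefficients have exponentially decaying Fourier transforms. Hence, at $\tau=1$,
$$\int(1+\xi^2)^{-2}|\hat\Psi_\pm|\,d\xi\le C\|(v,v_t)\| .$$

*The integrals vanish on $PX$.* A solution starting in $PX$ extends to all $\tau\ge1$, and (8) gives $\|S_\tau(v,v_t)\|\le C\tau^\delta$ there. Under $S_\tau$, the expressions $\Psi_\pm$ scale with the factor $\tau^3$. Therefore
$$\int\frac{|\hat\Psi_\pm|\,d\xi}{(1+\xi^2)^2}\le\tau^2\int\frac{|\hat\Psi_\pm|\,d\xi}{(1+\tau\xi^2)^2}\le C\tau^{-1}\|S_\tau(v,v_t)\|\le C\tau^{\delta-1}.$$
The left-hand side is independent of $\tau$. Letting $\tau\to\infty$ gives $\Psi_0=\Psi_1=0$.

*Counting the modes.* The relation $\Psi_1=0$ determines $v_t$ from $v$. Then $\Psi_0=0$ becomes the sixth-order equation
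$$Q\big[q^{-1}(Qv)''-18qv\big]+27\big[(qv)''+4(xq^2v)'+6q^2v\big]=0 .$$
It has no singular points on the real line, and infinity is a regular singular point.

Substitute $v=x^j$ with $x\to\infty$. Since $Qx^j\sim(j^2+5j+3)x^{j-2}$, the first bracket is asymptotic to $j(j-1)(j^2+j-15)x^{j-2}$. The second is asymptotic to $j(j-1)x^{j-4}$. The indicial polynomial is thus
$$j(j-1)\big[(j^2+j-3)(j^2+j-15)+27\big]=j(j-1)(j-2)(j-3)(j+3)(j+4).$$
Only the exponents $-3$ and $-4$ are negative. The solutions that vanish as $x\to+\infty$ therefore form a two-dimensional space. Since $|v|_A<\infty$, our $v$ belongs to it. ∎

## Attraction to the explosion

**Theorem 3.** *Let $p=2$, $b_2=3/2$ and $0<\delta<1$. There are $\nu_0>0$ and profiles $f_\nu$, $0\le\nu<\nu_0$, with $\mathbf f_\nu\to\mathbf f_0$ in $X$ as $\nu\to0$, that have the following property. The set of*
$$(\mathbf u(0),\gamma,b_1,\nu)\in X\times\mathbb R^2\times[0,\nu_0)$$
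*for which the solution explodes with profile $f_\nu$ is open. It contains data for every $(\gamma,b_1,\nu)$. These explosions have rate $\delta$, and $(x_*,t_*)$ depends continuously on the data and coefficients.*

*Proof.* The propagator $G_\nu$ is not norm-continuous at $\nu=0$. We overcome this by taking $h$ small, since $\|S_hG_\nu(1-h)\|\le3h$ for every $\nu$.

By (8) and Lemma 3, $\|(1-L(h))^{-1}\|$ stays bounded as $h\to0$. Fix $h\le1/2$ so that
$$7h\le c_0h^\delta,\qquad 14h\,\|(1-L)^{-1}\|\le1 .$$
Lemma 1 then gives $r>0$ such that, for small $\nu$ and $\beta$,
$$\|DR_{\nu,\beta}(\mathbf f_0+\mathbf v)-L\|\le7h\qquad\text{for }\|\mathbf v\|\le2r. \tag{10}$$

*The profile.* By (10), the equation
$$\mathbf v=(1-L)^{-1}\big[R_{\nu,0}(\mathbf f_0+\mathbf v)-\mathbf f_0-L\mathbf v\big]$$
is a contraction for small $\nu$. Thus $R_{\nu,0}$ has a unique fixed point $\mathbf f_\nu$ within distance $2r$ of $\mathbf f_0$, and $\mathbf f_\nu\to\mathbf f_0$.

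The rescaled flows for different steps commute. A short rescaled flow therefore maps $\mathbf f_\nu$ to a nearby fixed point, which by uniqueness is $\mathbf f_\nu$ itself. So $\mathbf f_\nu$ generates an exactly self-similar solution, and $f_\nu$ is a profile.

*Data near $\mathbf f_0$.* Let $\|\mathbf w-\mathbf f_0\|$, $|\beta|$ and $\nu$ be less than $\epsilon_0$. For $|T-1|+|y|\le d$, put
$$\mathbf v_0=S_T\mathbf w(y+\cdot)-\mathbf f_\nu .$$
This state is continuous in $(T,y)$. Since $\mathbf f_0$ is explicit and smooth,
$$\mathbf v_0=(T-1)\mathbf e_1+y\mathbf e_2+O(d^2)+o(1),$$
where $o(1)\to0$ as $\epsilon_0\to0$.

By (10), Lemma 2 applies to
$$N_n(\mathbf v)=R_{\nu,\,Th^n\beta}(\mathbf f_\nu+\mathbf v)-\mathbf f_\nu-L\mathbf v,$$
with $\omega=O(|\beta|)$. The resulting map $H$ is continuous in $T$, because the contraction is uniform.

By Lemma 3, the condition $P\mathbf v_0=H((1-P)\mathbf v_0)$ takes the form
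$$(T-1,y)=O(d^2)+o(1),$$
with a continuous right-hand side. Choose first $d<1$ and then $\epsilon_0$ small. Brouwer's theorem gives a solution $(T,y)$. Hence $\mathbf w$ explodes with profile $f_\nu$ at $(y,T)$ at rate $\delta$. Rescaling such data supplies explosions for arbitrary $\beta$.

*Openness.* Choose $\nu_0\le\epsilon_0$ so that $\|\mathbf f_\nu-\mathbf f_0\|<\epsilon_0/2$ for $\nu<\nu_0$. Suppose that a solution explodes with profile $f_\nu$. For every small $\tau$, its rescaled state is within $\epsilon_0$ of $\mathbf f_0$, and $\tau|\beta|<\epsilon_0$.

Fix such a $\tau$. By continuous dependence, the same holds for all nearby data and coefficients, so the previous step applies to them. Their explosion times and positions differ from $(t_*,x_*)$ by at most $\tau$ and $\sqrt\tau$. Since $\tau$ is arbitrarily small, continuity follows. ∎

## Two-soliton collisions

Take two stable solitons with velocities $c_1=\cos\phi_1$ and $c_2=-\cos\phi_2$, where $0<\phi_j<\pi/3$, and put $k_j=\sin\phi_j$. The substitution $\eta=4\partial_x^2\ln F$ turns (1) into Hirota's equation $(D_t^2-D_x^2+D_x^4)F\cdot F=0$. Its known two-soliton solution [7,12] can be written as
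$$F=E_1+E_2+BE_1E_2-1,\qquad E_1=e^{k_1(x-c_1t)},\qquad E_2=e^{-k_2(x-c_2t)}, \tag{11}$$
where
$$B=\frac{3(k_1+k_2)^2-(c_1-c_2)^2}{(c_1-c_2)^2-3(k_1-k_2)^2}=\frac{3\tan^2\frac{\phi_1+\phi_2}2-1}{1-3\tan^2\frac{\phi_1-\phi_2}2}.$$
The denominator is positive. Thus $B\ge0$ exactly when $\phi_1+\phi_2\ge\pi/3$, that is, when
$$c_1^2+c_1c_2+c_2^2\le\tfrac34 . \tag{12}$$

For $B>0$, the solution (11) separates into the two solitons as $t\to-\infty$. For $B=0$, it tends to a single unstable soliton of velocity $\sin\frac{\phi_1-\phi_2}2$, which takes every value in $(-\frac12,\frac12)$. For $B<0$, the collision is instead described by the positive function $1+E_1+E_2-BE_1E_2$ and is elastic. So (12) is the explosive region of the collision map, together with its boundary.

**Theorem 4.** *Under condition (12), the solution $\mathbf u(t)$ given by (11) explodes with profile $f_0$ at some point $(x_*,t_*)$. For every $t_0<t_*$ and $\delta\in(0,1)$ there is $\epsilon>0$ with the following property. If*
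$$\|\mathbf w-\mathbf u(t_0)\|+|\gamma|+|b_1+1|+\nu<\epsilon ,$$
*then the solution of (2) starting from $\mathbf w$ at $t_0$ explodes with profile $f_\nu$ at rate $\delta$. The position and time of its explosion tend to $(x_*,t_*)$ as $\epsilon\to0$.*

*Proof.* The function $F$ is strictly convex in $x$, tends to $+\infty$ as $|x|\to\infty$, and has $F_t<0$. Its minimum over $x$ decreases from $+\infty$ to $-1$. Hence there is a unique first zero $(x_*,t_*)$, at which $F=F_x=0$ and $F_{xx}>0$.

At this point Hirota's equation reduces to $F_t^2=3F_{xx}^2$. By the Weierstrass preparation theorem, $F$ is locally a positive analytic function times
$$\Pi=(x-y(t))^2+b(t),\qquad y=x_*+O(\tau),\qquad b=2\sqrt3\,\tau+O(\tau^2),$$
with $y$ and $b$ analytic.

The difference $\eta-4\partial_x^2\ln\Pi$ and its time derivative stay bounded in $H^1(\mathbb R)$ as $t\to t_*$. Their contribution to the rescaled state is $O(\tau)$ in $X$. The main term rescales to
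$$4\partial_s^2\ln\big[(s+O(\sqrt\tau))^2+2\sqrt3+O(\tau)\big].$$
Together with its rescaled time derivative, it converges to $\mathbf f_0$ in $H^1\times H^1$, and hence in $X$. This proves the first claim. Theorem 3 gives the rest. ∎

## Discussion

The collision boundary (12), the profile (7) and the presence of singularities in exact solutions are known [4–7]. Bogdanov and Zakharov [6] studied these singularities within the solitonic sector. Theorems 3 and 4 allow arbitrary small perturbations of the data, including radiation, as well as dissipative perturbations of the equation. They prove the universality of the peak that was seen numerically in [4].

They also explain the observation in [4] that the peak stops moving as it explodes. A nonzero limiting velocity would produce a relative error of order $\sqrt\tau$, whereas $\delta$ may exceed $1/2$.

Theorems 1 and 2 use no integrability and no smallness of the coefficients. They show that neither viscosity nor a higher degree of nonlinearity removes the self-similar explosion. By the bound in Theorem 1, the amplitude of our profiles must grow as the viscosity increases.

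Several tools have antecedents. Fourier positivity was used to produce blow-up by Montgomery-Smith [13]. Fixed-point equations for sums like $W$ occur in the work of Li and Sinai on complex Navier–Stokes flows [14], and compactness constructions of self-similar laws are standard for coagulation equations [15]. The discrete rescaling follows the renormalization approach of [16]. Finite-codimension stability of self-similar collapse was obtained for the nonlinear Schrödinger equation by Z. Li [17]. The functions $g$ are of the squared-eigenfunction type [18]. What we add is the reduction (5) with its solution, the mode count of Lemma 3, and their nonlinear consequences.

The results have limits. We prove attraction of an open set only for $p=2$ and small $\nu$; in other cases the number of unstable modes is finite but undetermined. We do not prove uniqueness of profiles, or treat dissipation on the elastic side of (12). The dissipative terms in (2) are model terms, and near the peak the long-wavelength approximation to the fluid motion eventually fails.

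## Conclusion

Self-similar explosions exist in the 'plus' Boussinesq equation for every polynomial nonlinearity with positive leading coefficient, with arbitrary friction and viscosity. The peak grows as $\tau^{-1/(p-1)}$ and narrows as $\sqrt\tau$. For the quadratic nonlinearity of the vibrated two-layer system, the explosion is asymptotically stable, and it remains so with friction and weak viscosity. Every explosive head-on collision of two stable solitons ends in this regime, as does the explosive departure (11) from each slow soliton, and so do all their sufficiently small perturbations.
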